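# A one-page proof of the Benjamini–Kalai–Schramm variance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that first-passage percolation on $\mathbb Z^d$ with two equally likely edge weights has variance $O(n/\log n)$ at distance $n$. Bessel's inequality bounds the influences of the passage time itself, so no averaged passage time is needed. An induction whose step is a completion of the square replaces hypercontractivity and the logarithmic Sobolev inequality. The constant is explicit and independent of $d$.

## 1. Introduction

Fix $d\ge2$ and $0<a<b<\infty$. Give the edges of $\mathbb Z^d$ independent lengths $\omega_e$, equal to $a$ or $b$ with probability $1/2$ each. Let $\operatorname{dist}_\omega$ be the resulting shortest-path metric, and write $|v|=\|v\|_1$. Logarithms are natural.

**Theorem.** *For every $v\in\mathbb Z^d$ with $|v|\ge2$,*

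$$
\operatorname{Var}\bigl(\operatorname{dist}_\omega(0,v)\bigr)\le \frac{36\,b^4}{a^2}\,\frac{|v|}{\log|v|}.
$$

With an unspecified constant $C(a,b,d)$, this is the main theorem of Benjamini, Kalai and Schramm [BKS].

### Previous results and proofs

Kesten [K] proved the bound $O(|v|)$. The logarithmic improvement of [BKS] was extended to other weight distributions by Benaïm and Rossignol [BR] and by Damron, Hanson and Sosoe [DHS]. To my knowledge it remains the best general bound on the lattice. Basu, Sidoravicius and Sly [BSS] recently obtained a power saving for a class of rotationally invariant planar models.

The established proofs have two components.

1. **A functional inequality.** The original proof uses Talagrand's $L^1$–$L^2$ inequality [T], derived by Fourier analysis from Bonami–Beckner hypercontractivity. The now standard proof [BR, DHS, ADH, S] uses the inequality of Falik and Samorodnitsky [FS] (see also Rossignol [R]), derived from the logarithmic Sobolev inequality.

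2. **An averaging trick.** Both inequalities need most edges to have small influence. The authors of [BKS] could not prove this, and remarked that it would have simplified their argument. Instead they replaced the passage time by a randomly translated one. Later proofs average it over a box of translates [AZ, DHS].

Dembin, Elboim and Peled [DEP] eventually proved a direct influence bound. For weights with a density bounded below on $[a,b]$, they showed that the geodesic $\gamma$ satisfies

$$
\sum_e\mathbb P(e\in\gamma)^2\le C|v|^{2/(d+1)}(\log|v|)^d .
$$

Their proof uses a Mermin–Wagner type perturbation, a percolation estimate and a smoothing argument. It does not cover two-point weights.

### What is new

Both components are simplified.

- **Lemma 1** bounds the sum of the squared influences of the actual passage time, for the weights of [BKS]. The influences are the inner products of the passage time with orthonormal random signs. Bessel's inequality therefore shows in one line that they are almost translation invariant.

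- **Lemma 2** supplies the logarithm. Its statement is known: it is a linearised, non-sharp form of an inequality in [FS], where the sharp form is also proved by induction in an appendix. The simplification is to carry a free parameter $K$ through the induction and rescale it on the two halves of the cube. The terms involving the mean then average exactly, and only a pointwise quadratic estimate remains.

The resulting proof uses no Fourier expansion, hypercontractivity, entropy or auxiliary passage time. It quotes nothing beyond Bessel's inequality and the orthogonality of martingale increments.

Several ideas are borrowed. Comparing nearby translates and counting geodesic edges in a small box come from [BKS], and are also used in [DEP]. Bounding a variance below by squared influences goes back to Wehr and Aizenman [WA], and such bounds were applied to differences of passage times by Licea, Newman and Piza [LNP]. Applying an isoperimetric inequality to each martingale increment is the idea of [FS, R].

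Section 2 is the entire proof. Section 3 records a by-product.

## 2. The proof

Put $n=|v|$, $T=\operatorname{dist}_\omega(0,v)$ and $L=b^2/a$, so that $b\le L$. Number the edges $1,2,3,\dots$ in any order. Let $x_e=1$ if $\omega_e=b$ and $x_e=-1$ if $\omega_e=a$. For a function $f$ of these signs, write

$$
\nabla_e f=f|_{x_e=1}-f|_{x_e=-1}.
$$

A geodesic between vertices at $\ell^1$-distance $r$ has $\omega$-length at most $br$, and hence at most $br/a$ edges. In particular, $T$ depends on only finitely many signs. The same holds for every function below, so all sums have finitely many nonzero terms.

Clearly $0\le\nabla_eT\le b$. Define the *influence* of the edge $e$ by

$$
p_e=\mathbb E[x_eT]=\tfrac12\,\mathbb E\,\nabla_eT\ge0 .
$$

### Step 1. The influences are small

**Lemma 1.** *We have $\sum_e p_e\le Ln$ and $\sum_e p_e^2\le 10L^2n^{2/3}$.*

*Proof.* Let $\gamma$ be a geodesic from $0$ to $v$, chosen by a fixed rule. If $\omega_e=a$ and $e\notin\gamma$, then $\nabla_eT=0$. Since $\nabla_eT$ is independent of $\omega_e$,

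$$
p_e=\mathbb E\bigl[\nabla_eT\;\mathbf 1_{\{\omega_e=a\}}\bigr]\le b\,\mathbb P(e\in\gamma).
$$

Summing over $e$ gives the first claim. Moreover, the part of $\gamma$ between its first and last visits to a set of vertices is itself a geodesic. So if the endpoints of the edges in a set $\Lambda$ have $\ell^1$-diameter at most $r$, then

$$
\sum_{e\in\Lambda}p_e\le Lr. \tag{1}
$$

For $z\in\mathbb Z^d$ let $T_z=\operatorname{dist}_\omega(z,v+z)$. The triangle inequality gives $|T-T_z|\le2b|z|$, and translation invariance gives $\mathbb E[x_eT_z]=p_{e-z}$. The signs $x_e$ are orthonormal, so Bessel's inequality yields

$$
\sum_e(p_e-p_{e-z})^2\le\mathbb E\bigl[(T-T_z)^2\bigr]\le4b^2|z|^2. \tag{2}
$$

Expanding the square, we get

$$
\sum_ep_e^2\le2b^2|z|^2+\sum_ep_e\,p_{e-z}.
$$

Average this over the $m^2$ points $z\in\{0,\dots,m-1\}^2\times\{0\}^{d-2}$, where $m=\lceil n^{1/3}\rceil$. Each such point has $|z|\le2n^{1/3}$. For each $e$, inequality (1) gives $\sum_zp_{e-z}\le2Lm$. Therefore

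$$
\sum_ep_e^2\le8b^2n^{2/3}+Ln\cdot\frac{2L}{m}\le10L^2n^{2/3}. \qquad\square
$$

### Step 2. The logarithm

**Lemma 2.** *If $g\ge0$ depends on finitely many signs, then for every $K>0$,*

$$
(\log K)\,\mathbb E[g^2]\le K(\mathbb Eg)^2+\sum_j\mathbb E\bigl[(\nabla_jg)^2\bigr].
$$

*Proof.* By continuity we may assume $g>0$. We induct on the number of variables, for all $K$ at once. For constant $g$ the claim follows from $\log K\le K$.

Otherwise, fix one of the variables, say $x_i$, to be $\pm1$, and call the resulting functions $g_\pm$. Then $\mathbb Eg_\pm=(1\pm s)\,\mathbb Eg$ for some number $s\in(-1,1)$. Apply the induction hypothesis to $g_\pm$ with $K/(1\pm s)$ in place of $K$. Averaging the two inequalities gives

$$
(\log K)\,\mathbb E[g^2]\le K(\mathbb Eg)^2+\sum_{j\ne i}\mathbb E\bigl[(\nabla_jg)^2\bigr]
+\tfrac12\,\mathbb E\bigl[g_+^2\log(1+s)+g_-^2\log(1-s)\bigr].
$$

For $|t|<1$ we have $\log(1+t)\le t-t^2/4$. Indeed, the right side minus the left side vanishes at $0$, and its derivative $t(1-t)/(2+2t)$ has the sign of $t$. So, with $y=s(g_++g_-)$, we have pointwise

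$$
\begin{aligned}
g_+^2\log(1+s)+g_-^2\log(1-s)
&\le s\,(g_+^2-g_-^2)-\tfrac14s^2(g_+^2+g_-^2)\\
&\le y\,\nabla_ig-\tfrac18y^2\\
&\le2(\nabla_ig)^2 .
\end{aligned}
$$

This supplies the missing term $j=i$. $\square$

### Step 3. Summing over the edges

For a function $f$ of finitely many signs, let

$$
A_ef=\tfrac12\,\mathbb E[\nabla_ef\mid x_1,\dots,x_{e-1}].
$$

The martingale $\mathbb E[f\mid x_1,\dots,x_e]$ has increments $x_eA_ef$. These are orthogonal, so

$$
\operatorname{Var}f=\sum_e\mathbb E\bigl[(A_ef)^2\bigr]. \tag{3}
$$

The function $\nabla_jA_eT$ equals $A_e\nabla_jT$ if $j<e$, and vanishes if $j\ge e$. Applying (3) to $f=\nabla_jT$ therefore gives

$$
\sum_e\mathbb E\bigl[(\nabla_jA_eT)^2\bigr]\le\operatorname{Var}(\nabla_jT)\le\mathbb E\bigl[(\nabla_jT)^2\bigr]\le2b\,p_j. \tag{4}
$$

Now apply Lemma 2 to $g=A_eT$, which is nonnegative and has mean $p_e$, and sum over $e$. By (3), (4) and Lemma 1,

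$$
(\log K)\operatorname{Var}T\le K\sum_ep_e^2+2b\sum_jp_j\le10L^2Kn^{2/3}+2L^2n .
$$

Taking $K=n^{1/3}$ gives $\operatorname{Var}T\le36L^2\,n/\log n$. This proves the theorem. $\blacksquare$

## 3. A by-product: few edges are influential

This section is not needed for the theorem. Inequality (2) also bounds the number of influential edges, uniformly in $v$.

**Proposition.** *There is $C=C(a,b,d)$ such that, for all $v$ and all $\varepsilon>0$,*

$$
\#\{e:p_e\ge\varepsilon\}\le C\,\varepsilon^{-2d/(d-1)}.
$$

*Proof.* Let $m=\lceil(2dL/\varepsilon)^{1/(d-1)}\rceil$, and let $\bar p_e$ be the average of $p_{e-z}$ over $z\in\{0,\dots,m-1\}^d$. By (1), $\bar p_e\le dLm^{1-d}\le\varepsilon/2$. By (2) and convexity,

$$
\frac{\varepsilon^2}{4}\,\#\{e:p_e\ge\varepsilon\}\le\sum_e(p_e-\bar p_e)^2\le4b^2d^2(m-1)^2\le4b^2d^2\Bigl(\frac{2dL}{\varepsilon}\Bigr)^{2/(d-1)}. \qquad\square
$$

The exponent matches that of [DEP, Theorem 1.2], whose bound carries an additional power of $\log|v|$. The two results are analogues, and neither contains the other: theirs concerns $\mathbb P(e\in\gamma)$ for continuous weights.

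Benjamini, Kalai and Schramm asked whether $\mathbb P(\nabla_eT\ne0)<|v|^{-c}$ holds for all but $|v|/\log|v|$ edges, for some $c>0$. The proposition answers this for large $|v|$ when $b/a$ is rational. In that case $a,b\in\delta\mathbb Z$ for some $\delta>0$, so $\mathbb P(\nabla_eT\ne0)\le2p_e/\delta$. Hence only $O(|v|^{1/2})$ edges satisfy $\mathbb P(\nabla_eT\ne0)\ge|v|^{-1/8}$. Rationality is used only in this last remark.
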